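\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\algname}{\textsc{lean-consensus}\xspace}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{A Short Proof of Fast Consensus in a Noisy Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aspnes (J.~Algorithms, 2002) showed that a deterministic algorithm solves
shared-memory consensus among $n$ processes in $O(\log n)$ expected rounds if
the adversary's schedule is perturbed by random noise. We give a short proof of
this theorem in full, including arbitrary non-constant noise, random halting
failures, an arbitrary starting state, and the exponential tail bound. The
proof rests on one observation: even the leader of a race of logarithmic length
was slow over a constant fraction of the course, and had it been quick over one
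such stretch it would have won outright. The only probabilistic tools needed
are independence, the union bound, and Jensen's inequality.
\end{abstract}

\section{Introduction}

No deterministic algorithm solves consensus in an asynchronous system in which
a process may fail, whether the processes exchange messages~\cite{FLP} or share
read/write registers~\cite{LA}. The usual remedies are to let the processes
flip coins~\cite{AH,Chandra} or to make assumptions about timing~\cite{DLS}.
Aspnes~\cite{Aspnes} proposed putting the randomness in the environment. In his
\emph{noisy scheduling} model, recalled in Section~\ref{section-model}, the
adversary fixes a timetable and every operation is then held up by a random
amount. Stochastic schedulers have since been used to explain the good behavior
of lock-free algorithms as well~\cite{ACS}.

The main result of~\cite{Aspnes}, Theorem~12 there, concerns \algname, a
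deterministic version of an algorithm of Chandra~\cite{Chandra}. It says that
under noisy scheduling the algorithm terminates in $O(\log n)$ expected rounds,
where $n$ is the number of active processes. We describe the algorithm in
Section~\ref{section-algorithm} and check in Section~\ref{section-agreement}
that it is safe under every schedule. It terminates once some process is two
rounds ahead of all the others, so the difficulty is to show that such a lead
appears quickly.

The original proof, which is the only one we know of, does this with five
lemmas (Lemmas 5--9 of~\cite{Aspnes}). Two of them locate a critical time by
which exactly one process is likely to have finished a given round, using the
inequality of the means and an analysis of the jumps of distribution functions.
The other three show that a process that meets a deadline is likely to meet it
with time to spare. They use the Strong Law of Large Numbers, separately for
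finite and infinite means, and a Chernoff bound. The two halves are then joined
by discarding the processes that are unlikely to meet the critical time.

The proof in Section~\ref{section-termination} needs one lemma, with a
three-line proof, and no critical time. We cut the first $O(\log n)$ rounds
into blocks of constant length and look at whichever process finishes them
first. With only $n$ candidates, this leader cannot have avoided being slow in
a constant fraction of the blocks. Making one of its slow blocks quick costs a
constant factor in probability and gives it the required lead. Since at most
one process can have such a lead, these probabilities add up over the
processes.

Several ingredients are borrowed. The safety argument, the reduction to a race,
and the division into phases are from~\cite{Aspnes}, and are reproved here so
that nothing depends on that paper. Its Lemma~8 already trades a slow step for
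a quick one, in order to compare a single process with a fixed deadline.
Improving the current minimizer, and using its resulting uniqueness to avoid
double counting, is the idea of Ta-Shma's proof~\cite{TaShma} of the Isolation
Lemma~\cite{MVV}. For exponential variables with arbitrary shifts, a similar
gap between first and second place follows from memorylessness, as shown by
Miller, Peng, and Xu~\cite[Lemma~4.4]{MPX}. Our Lemma~\ref{lemma-slow} is the
standard exponential-moment bound on an expected minimum. The contribution of
this paper is to combine these ideas so that the rest of the original analysis
becomes unnecessary. Section~\ref{section-conclusions} notes some extensions.

\section{The Consensus Problem}

Each of $n$ processes is given an input bit and must decide on an output bit.
We require, with probability~$1$:
\begin{itemize}
\item \emph{Agreement.} No two processes decide differently.
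\item \emph{Termination.} Every process that does not fail decides after
finitely many steps.
\item \emph{Validity.} Every decision is the input of some process.
\end{itemize}

\section{Model}
\label{section-model}

Processes communicate through atomic read/write registers. Before the execution
begins, the adversary chooses:
\begin{enumerate}
\item a starting time for each process;
\item a non-negative delay before each operation of each process, at most some
fixed constant;
\item a noise distribution on $[0,\infty)$ for reads and one for writes,
neither of them a point mass; and
\item a failure probability, which may depend on $n$.
\end{enumerate}
Each operation follows the previous one of the same process (or its starting
time) by the adversary's delay plus a sample of the noise. Before each
operation, the process halts forever with the chosen probability. All noise
samples and failures are independent, and the noise need not have a finite
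mean. As in~\cite{Aspnes}, simultaneous operations are assumed to have
probability zero; we need this only so that the execution is well defined.

\section{The \algname Algorithm}
\label{section-algorithm}

The algorithm uses two arrays of bits, $a_0$ and $a_1$. Initially
$a_0[0]=a_1[0]=1$ and all other entries are $0$. Each process holds a
\emph{preference}, initially its input, and starts in round~$1$. In round $s$
it does the following.
\begin{enumerate}
\item Read $a_0[s]$ and $a_1[s]$. If exactly one of the reads returns $1$, say
that of $a_v[s]$, adopt $v$ as the preference.
\item Write $1$ to $a_v[s]$, where $v$ is the current preference.
\item Read $a_{1-v}[s-1]$. If it is $0$, decide $v$ and stop. Otherwise enter
round $s+1$.
\end{enumerate}
Local steps take effect together with the preceding operation. We say that the
algorithm \emph{terminates by round $s$} if no process performs an operation of
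a later round. In that case every process decides or fails by round $s$.

\section{Agreement and Validity}
\label{section-agreement}

The two lemmas of this section hold for every schedule.

\begin{lemma}
\label{lemma-first}
The first process to write $a_v[s]$ has input $v$ if $s=1$, and has already
written $a_v[s-1]$ if $s>1$.
\end{lemma}
\begin{proof}
It reads $0$ from $a_v[s]$, so it does not switch to $v$ in round $s$. It
therefore preferred $v$ on entering the round.
\end{proof}

A process that decides $v$ has written to $a_v$, so validity follows by
induction on $s$.

\begin{lemma}
\label{lemma-agreement}
If a process decides $v$ in round $s$, then no process decides $1-v$, and the
algorithm terminates by round $s+1$.
\end{lemma}
\begin{proof}
Let $P$ be the deciding process, and note that $s\ge2$. Suppose that
$a_{1-v}[s]$ is ever written, and let $P'$ be the first to write it. By
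Lemma~\ref{lemma-first}, $P'$ wrote $a_{1-v}[s-1]$ in the previous round. That
write came after $P$ read $0$ there, and hence after $P$ wrote $a_v[s]$. So in
round $s$, $P'$ reads $1$ from $a_v[s]$ and $0$ from $a_{1-v}[s]$ and adopts
$v$, a contradiction.

By Lemma~\ref{lemma-first} again, $a_{1-v}[s']$ is never written for any
$s'\ge s$. Thus a process that completes round $s+1$ writes $a_v[s+1]$, reads
$0$ from $a_{1-v}[s]$, and decides. A decision for $1-v$ could occur only in a
round $s'<s$, and by symmetry we would then also have $s<s'$.
\end{proof}

\section{Termination with Noisy Scheduling}
\label{section-termination}

Every round consists of the same four operations, so we may draw the whole
timetable in advance and let a process that has decided skip what remains of
it. Adding up the delays within each round, process $i$ is due to finish round
$s$ at time
\begin{equation}
\label{eq-race}
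S_{is}=S_{i0}+\sum_{j=1}^{s}(\Delta_{ij}+Y_{ij}),
\qquad Y_{ij}=X_{ij}+H_{ij}.
\end{equation}
Here the $\Delta_{ij}$ are constants in a fixed interval $[0,M]$. The $X_{ij}$
have a common distribution $F$ on $[0,\infty)$, which is not a point mass
because it is the law of a sum of independent non-constant variables. Each
$H_{ij}$ is $\infty$ with some probability $h=h(n)$, signifying a failure in
round $j$, and is $0$ otherwise. All the $X_{ij}$ and $H_{ij}$ are independent.
The starting times $S_{i0}$ are arbitrary constants, and we allow
$S_{i0}=\infty$ for a process that has already failed.

Fix an integer $c\ge1$; the algorithm needs $c=2$. Say that $i$ \emph{wins at
round $s$} if
\[
S_{i,s+c}<\min_{i'\ne i}S_{i's},
\]
where an empty minimum is $\infty$. At most one process wins at a given round,
since a winner is the unique minimizer of $S_{is}$. The race is \emph{over at
round $s$} if some process wins at round $s$ or if $S_{is}=\infty$ for all $i$.

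\subsection{A slow block for the leader}

Since $F$ is not a point mass, there are $0<\alpha<\beta$ and $p>0$ with
\begin{equation}
\label{eq-noise}
\Pr[X_{ij}\le\alpha]\ge2p
\qquad\text{and}\qquad
\Pr[X_{ij}\ge\beta]\ge p.
\end{equation}
Choose an integer $k$ such that the time saved by making $k$ slow rounds quick
more than pays for $c$ further quick rounds:
\[
\eta=k(\beta-\alpha)-c(M+\alpha)>0.
\]
Put $q=p^k$, $m=\lceil(4/q)\log_2(2n)\rceil$, and $r=km$. Then
$r=O(\log n)$, where we read $\log n$ as $\log 2n$ to cover the case $n=1$.

Divide rounds $1,\dots,r$ into $m$ \emph{blocks} of $k$ rounds each. A block is
\emph{slow for $i$} if $Y_{ij}\ge\beta$ for every round $j$ in it. These events
are independent, and each has probability at least $q$. The \emph{leader}
$\ell$ is the least index $i$ that minimizes $S_{ir}$.

\begin{lemma}
\label{lemma-slow}
For any event $A$ with $\Pr[A]\ge1/2$, there is a fixed block $B$ such that
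$\Pr[B\text{ is slow for }\ell\mid A]\ge q/4$.
\end{lemma}
\begin{proof}
Let $N_i$ count the blocks that are slow for $i$, so that
$\E[2^{-N_i}]\le(1-q/2)^m\le2^{-qm/2}$. By Jensen's inequality,
\[
2^{-\E[N_\ell\mid A]}\le\E[2^{-N_\ell}\mid A]
\le2\sum_i\E[2^{-N_i}]\le2n\,2^{-qm/2}\le2^{-qm/4}.
\]
Hence $\E[N_\ell\mid A]\ge qm/4$, and we average over the $m$ blocks.
\end{proof}

\subsection{When the Race Is Over}

\begin{theorem}
\label{theorem-race}
For any starting times, any delays in $[0,M]$, and any $h$, the race is over at
round $r$ with probability at least $\delta=p^{k+c}q/8$.
\end{theorem}
\begin{proof}
Let $A$ be the event that some $S_{ir}$ is finite. If $\Pr[A]\le1/2$ we are
done, so assume $\Pr[A]>1/2$. Then $h\le1/2$, since otherwise
$\Pr[A]\le n2^{-r}\le1/2$. It follows from (\ref{eq-noise}) that
$\Pr[Y_{ij}\le\alpha]\ge p$.

Take $B$ from Lemma~\ref{lemma-slow}. Let $\hat S_i$ be the value of $S_{ir}$
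when $Y_{ij}$ is replaced by $\beta$ for every $j\in B$, and define the events
\begin{align*}
G_i&:\quad \hat S_i<\infty\ \text{ and }\ \hat S_i\le\min_{i'\ne i}S_{i'r},\\
Q_i&:\quad Y_{ij}\le\alpha\ \text{ for all }j\in B\cup\{r+1,\dots,r+c\}.
\end{align*}
If $A$ occurs and $B$ is slow for the leader, then
$\hat S_\ell\le S_{\ell r}<\infty$, and so $G_\ell$ occurs. Therefore
$\sum_i\Pr[G_i]\ge q/8$.

If $G_i$ and $Q_i$ both occur, then $i$ wins at round $r$, because
\[
S_{i,r+c}\le\hat S_i-k(\beta-\alpha)+c(M+\alpha)
=\hat S_i-\eta<\min_{i'\ne i}S_{i'r}.
\]
The events $G_i$ and $Q_i$ depend on disjoint sets of variables, so they are
independent, and $\Pr[Q_i]\ge p^{k+c}$. Since there is at most one winner,
\[
\Pr[\text{some process wins at round }r]
\ge\sum_i\Pr[G_i]\Pr[Q_i]\ge p^{k+c}q/8.\qedhere
\]
\end{proof}

\subsection{When \algname Stops}

Repeating the race gives Theorem~12 of~\cite{Aspnes}.

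\begin{theorem}
\label{theorem-main}
Run \algname with $n$ active processes, under noisy scheduling with random
failures, from any reachable state whose largest round number is $r_0$. Then it
terminates by round $r_0+R$, where $\E[R]=O(\log n)$ and, for some
$U=O(\log n)$,
\[
\Pr[R>x]\le e^{-\lfloor x/U\rfloor}\qquad\text{for all }x\ge0.
\]
The implied constants depend only on $F$ and $M$.
\end{theorem}
\begin{proof}
Take $c=2$. We first check that if the race is over at a round $s\ge r_0$, then
the algorithm terminates by round $s+3$. This is clear if all the $S_{is}$ are
infinite, so suppose that $i$ wins. Unless it decides earlier, $i$ performs
rounds $s+1$ and $s+2$ before anyone else performs an operation of round $s+1$.
It writes $a_v[s+1]$ for some $v$, keeps this preference on reading two zeros
in round $s+2$, and decides on reading $0$ from $a_{1-v}[s+1]$. In either case
Lemma~\ref{lemma-agreement} gives the claim.

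No process has entered round $r_0+1$, so the variables of the rounds after
$r_0$ are independent of the execution so far. Let $T=r+3$ and $s_t=r_0+tT$ for
$t=0,1,\dots$. Condition on all variables of the rounds up to $s_t$. The
sequences $(S_{i,s_t+j})_{j\ge0}$ then have the form (\ref{eq-race}), with
starting times $S_{i,s_t}$. By Theorem~\ref{theorem-race}, the race is over at
round $s_t+r$ with conditional probability at least $\delta$. This event is
determined by the rounds up to $s_{t+1}$, and it forces termination by round
$s_{t+1}$.

Taking $R\ge0$ to be least such that the algorithm terminates by round $r_0+R$,
we get $\Pr[R>tT]\le(1-\delta)^t$ for every integer $t\ge0$. Hence
$\E[R]\le T/\delta$, and the tail bound holds with $U=T\lceil1/\delta\rceil$.
\end{proof}

Since a round has four operations, each process performs $O(\log n)$ operations
in expectation when the algorithm is run from its initial state.

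\section{Conclusions, Extensions, and Open Problems}
\label{section-conclusions}

The logarithm in Theorem~\ref{theorem-main} is the number of blocks needed
before the best of $n$ processes can no longer avoid being slow in many of
them. It cannot be removed in general~\cite[Theorem~13]{Aspnes}. We close with
some remarks that the proof above does not depend on.

\paragraph*{The intermediate results on races.}
Repeating Theorem~\ref{theorem-race} in phases of $r+c$ rounds gives
Corollary~11 of~\cite{Aspnes} for every lead $c$. Theorem~10 of that paper also
provides a deterministic time that separates the winner from the rest, and this
too is easy to recover. In the case $\Pr[A]>1/2$, the variable $S_{\ell r}$ has
a finite median $t$. Choose $B$ by applying Lemma~\ref{lemma-slow} to the event
$S_{\ell r}\le t$, so that $\sum_i\Pr[\hat S_i\le t]\ge q/8$. Redefine $G_i$ as
the event $\hat S_i\le t\le\min_{i'\ne i}S_{i'r}$. Its two inequalities are
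independent and the second holds with probability at least $1/2$, so
$\sum_i\Pr[G_i]\ge q/16$. The rest of the proof then shows that, with
probability at least $\delta/2$, some $i$ has
$S_{i,r+c}<t-\eta/2<\min_{i'\ne i}S_{i'r}$.

\paragraph*{Unequal noise.}
The distribution $F$ entered only through (\ref{eq-noise}).
Theorems~\ref{theorem-race} and~\ref{theorem-main} therefore remain true if the
independent variables $X_{ij}$ have different distributions for different
processes and rounds, provided that one choice of $\alpha$, $\beta$, and $p$
serves for all of them.

\paragraph*{Stronger adversaries.}
Aspnes conjectured that $O(\log n)$ rounds still suffice when failures are
chosen adaptively, and when the adversary's delays are bounded only on average.
Our proof settles neither conjecture. It uses both the randomness of failures
and the bound $M$ to carry the leader through the $c$ rounds that follow
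round~$r$.

\begin{thebibliography}{99}

\bibitem{ACS}
D.~Alistarh, K.~Censor-Hillel, and N.~Shavit.
Are lock-free concurrent algorithms practically wait-free?
\emph{J. ACM}, 63(4), 2016. arXiv:1311.3200.

\bibitem{Aspnes}
J.~Aspnes.
Fast deterministic consensus in a noisy environment.
\emph{J. Algorithms}, 45(1):16--39, 2002.
Statement numbers refer to arXiv:cs/0206012.

\bibitem{AH}
J.~Aspnes and M.~Herlihy.
Fast randomized consensus using shared memory.
\emph{J. Algorithms}, 11(3):441--461, 1990.

\bibitem{Chandra}
T.~D. Chandra.
Polylog randomized wait-free consensus.
In \emph{Proc. 15th PODC}, pages 166--175, 1996.

\bibitem{DLS}
C.~Dwork, N.~Lynch, and L.~Stockmeyer.
Consensus in the presence of partial synchrony.
\emph{J. ACM}, 35(2):288--323, 1988.

\bibitem{FLP}
M.~J. Fischer, N.~A. Lynch, and M.~S. Paterson.
Impossibility of distributed consensus with one faulty process.
\emph{J. ACM}, 32(2):374--382, 1985.

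\bibitem{LA}
M.~C. Loui and H.~H. Abu-Amara.
Memory requirements for agreement among unreliable asynchronous processes.
\emph{Advances in Computing Research}, 4:163--183, 1987.

\bibitem{MPX}
G.~L. Miller, R.~Peng, and S.~C. Xu.
Parallel graph decompositions using random shifts.
In \emph{Proc. 25th SPAA}, 2013. arXiv:1307.3692.

\bibitem{MVV}
K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani.
Matching is as easy as matrix inversion.
\emph{Combinatorica}, 7(1):105--113, 1987.

\bibitem{TaShma}
N.~Ta-Shma.
A simple proof of the Isolation Lemma.
Electronic Colloquium on Computational Complexity, TR15-080, 2015.

\end{thebibliography}

\end{document}
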